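\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wig}{\mathcal W}
\newcommand{\Cpol}{{\mathcal C}^\infty_{\rm pol}}
\newcommand{\g}{\mathfrak g}
\newcommand{\mg}{\mathfrak m}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Op}{{\rm Op}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
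\newcommand{\ie}{{\rm i}}

\begin{document}

\title[Continuity of magnetic Weyl calculus: an elementary proof]
{An elementary proof of the continuity of magnetic Weyl calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of I.~and D.~Belti\c t\u a on cross-Wigner distributions in modulation spaces. The estimate comes from a pointwise inequality between probability densities and one application of H\"older's inequality. Boundedness and trace-class criteria for the magnetic Weyl calculus on nilpotent Lie groups follow without representation theory.
\end{abstract}

\maketitle

\section{Introduction}

The continuity theory of I.~and D.~Belti\c t\u a \cite{BB11a} consists of three results:
\begin{itemize}
\item[-] The main theorem \cite[Th.~3.16]{BB11a}, which is the estimate
\begin{equation}\label{main_eq}
\Vert\Wig(f_1,f_2)\Vert_{M^{r,s}_{\Wig(\phi_1,\phi_2)}}
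\le\Vert f_1\Vert_{M^{r_1,s_1}_{\phi_1}}\Vert f_2\Vert_{M^{r_2,s_2}_{\phi_2}}
\end{equation}
for cross-Wigner distributions, where $1\le r\le s\le\infty$ and
\begin{equation}\label{exponents}
r_1,r_2,s_1,s_2\in[r,s],\qquad
\frac1{r_1}+\frac1{r_2}=\frac1{s_1}+\frac1{s_2}=\frac1r+\frac1s.
\end{equation}
\item[-] A criterion for a symbol to give a bounded operator between modulation spaces.
\item[-] A criterion for a symbol to give a trace-class operator.
\end{itemize}
These results concern the localized Weyl calculus for a representation of a locally convex Lie group. Their principal application is to the magnetic Weyl calculus, constructed in \cite{MP04} on $\RR^n$ and in \cite{BB09} on simply connected nilpotent Lie groups. We prove them here in both settings.

On $\RR^n$ without magnetic field, \eqref{main_eq} is due to Toft \cite[Th.~4.1]{To04}. The proofs known to us first factor the ambiguity function of $\Wig(f_1,f_2)$, as in \cite[Lemma~14.5.1]{Gr01}, and then appeal to convolution inequalities. The proof in \cite{BB11a}, which extends \cite{BB11b}, combines Minkowski's integral inequality with two applications of Young's inequality. Cordero and Nicola \cite[Th.~3.1]{CN18}, who find the sharp range of exponents in the classical case, quote the mixed-norm Young inequality of \cite{BP61}.

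We keep the factorization and replace the second step. A function of mixed norm one is dominated by a product of powers of a conditional and a marginal probability density. If two conditional densities are averaged, and two marginal densities are averaged with possibly different weights, then the product of the averages is still a probability density. This treats both variables at once and leaves a single use of H\"older's inequality. Neither Minkowski's inequality, Young's inequality, duality nor interpolation enters the proof of \eqref{main_eq}.

The passage to operators is shortened as well. We work with the matrix of an operator in a family of coherent states. This idea is Gr\"ochenig's \cite{Gr06}, and it was used in the present setting in \cite[Ths.~2.8 and~2.15]{BB12} for $L^2$-boundedness with symbols in $M^{\infty,1}$. Related approaches that dispense with a group law can be found in \cite{BBM12} and \cite{Ma19}. A Parseval formula for vectors turns out to be enough for the whole range of exponents and for the trace class. Thus we need no orthogonality relations, growth condition or inversion formula on the space of symbols, and the polynomial growth hypothesis of \cite[Prop.~3.21]{BB11a} disappears. In the magnetic case our hypotheses are checked by the change of variables from \cite[Th.~4.4]{BB09}, with no auxiliary nilpotent group and no use of the orbit method.

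The main theorem is obtained exactly as stated in \cite{BB11a}. In the boundedness criterion as printed there, the two exponents of the symbol space have to be interchanged, and so do its two windows. Remark~\ref{final} shows by examples that both changes are necessary. Our numbering and comments refer to the arXiv versions of the papers cited.

The remaining sections are:
\begin{itemize}
\item[\S 2.] Mixed norms and probability densities.
\item[\S 3.] Weyl systems and modulation spaces.
\item[\S 4.] The magnetic Weyl calculus on nilpotent Lie groups.
\end{itemize}
The proof of the main theorem occupies Section~\ref{S2} and the first half of Section~\ref{S3}.

\subsection*{Notation}
Scalar products $(\cdot\mid\cdot)$ are linear in the first variable, and distributions are regarded as antilinear functionals. We write $\Sc$ for the Schwartz space and $\Sc'$ for the tempered distributions. The space $\Cpol$ consists of the smooth functions whose derivatives of all orders $\ge0$ are polynomially bounded, with the seminorms $\sup|h\,\partial^\beta\varphi|$, $h\in\Sc$. The trace class and the Hilbert--Schmidt class are $\Sg_1$ and $\Sg_2$.

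Throughout, $\Xi=\Xi_1\times\Xi_2$ is a finite-dimensional real vector space with a product Lebesgue measure. The measure on $\Xi^*$ is chosen so that the inverse Fourier transform $L^2(\Xi^*)\to L^2(\Xi)$, $a\mapsto\check a$, is unitary. For a function of two variables, $\Vert\cdot\Vert_{p,q}$ means the $L^p$ norm in the first variable followed by the $L^q$ norm in the second. The exponent conjugate to $p$ is $p'$, and $x^0=1$ for all $x\in[0,\infty]$.

\section{Mixed norms and probability densities}\label{S2}

The following inequality is known, being equivalent to a case of the mixed-norm Young inequality \cite{BP61}. Our point is its proof. The way the exponents are split is taken from the classical proof of Young's inequality in one variable; compare \cite[\S4.2]{LL01}.

\begin{lemma}\label{key}
Let $0<r\le s\le\infty$ and assume \eqref{exponents}. If $F_j\in L^{r_j,s_j}(\Xi_1\times\Xi_2)$ for $j=1,2$, then the function $H(X,Y)=F_1(X+Y)F_2(X)$ on $\Xi\times\Xi$ satisfies
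$$\Vert H\Vert_{r,s}\le\Vert F_1\Vert_{r_1,s_1}\Vert F_2\Vert_{r_2,s_2}.$$
\end{lemma}

\begin{proof}
Let $\Pc_1$ be the set of Borel functions $u\ge0$ on $\Xi$ with $\int u(X_1,X_2)\,\de X_1=1$ for every $X_2$. Let $\Pc_2$ be the set of probability densities on $\Xi_2$, viewed as functions on $\Xi$. Both sets are convex and translation invariant, and $\int_\Xi uv=1$ for $u\in\Pc_1$, $v\in\Pc_2$.

We may assume that $F_j\ge0$ is Borel, that $\Vert F_j\Vert_{r_j,s_j}=1$, and that $N_j(X_2)=\Vert F_j(\cdot,X_2)\Vert_{r_j}$ is finite everywhere. Then
$$F_j\le u_j^{1/r_j}v_j^{1/s_j}\quad\text{a.e., for some }u_j\in\Pc_1,\ v_j\in\Pc_2.$$
Indeed, take $u_j=(F_j/N_j)^{r_j}$ and $v_j=N_j^{s_j}$. Where one of these formulas has an infinite exponent or a zero denominator, any fixed probability density will do.

Put $\delta=\frac1r-\frac1s$. By \eqref{exponents} there are $\alpha,\beta\in[0,1]$ with
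$$\tfrac1{r_1}=\tfrac1s+\alpha\delta,\quad
\tfrac1{r_2}=\tfrac1s+(1-\alpha)\delta,\quad
\tfrac1{s_1}=\tfrac1s+\beta\delta,\quad
\tfrac1{s_2}=\tfrac1s+(1-\beta)\delta.$$
The functions
$$\rho_j=u_jv_j\quad\text{and}\quad
w=\bigl(\alpha u_1+(1-\alpha)u_2\bigr)\bigl(\beta v_1+(1-\beta)v_2\bigr)$$
are probability densities on $\Xi$. Since geometric means do not exceed arithmetic means,
$$F_1F_2\le(\rho_1\rho_2)^{1/s}
\bigl(u_1^\alpha u_2^{1-\alpha}\,v_1^\beta v_2^{1-\beta}\bigr)^\delta
\le(\rho_1\rho_2)^{1/s}w^\delta\quad\text{a.e.}$$
As $\frac1s+\delta=\frac1r$, H\"older's inequality gives $\Vert F_1F_2\Vert_r\le(\int\rho_1\rho_2)^{1/s}$. We may translate $F_1,u_1,v_1$ by any $Y\in\Xi$ in this argument, so
$$\Vert H(\cdot,Y)\Vert_r\le\Bigl(\int_\Xi\rho_1(X+Y)\rho_2(X)\,\de X\Bigr)^{1/s}.$$
The integral is a probability density in $Y$. Hence the right-hand side has $L^s$ norm~$1$.
\end{proof}

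\section{Weyl systems and modulation spaces}\label{S3}

\subsection*{Continuity of the cross-Wigner distribution}

\begin{setting}\label{setting}
Let $\Dc$ be a Fr\'echet space embedded continuously and densely in a Hilbert space $\Hc$, and let $\Dc^\times\supseteq\Hc$ be the space of continuous antilinear functionals on $\Dc$. Let $U(X)$, $X\in\Xi$, be unitary operators such that $X\mapsto\phi^X:=U(X)\phi$ is a continuous map $\Xi\to\Dc$ for each $\phi\in\Dc$. The \emph{ambiguity function} is
$$(\Ac_\phi f)(X)=(f\mid\phi^X),$$
where $f\in\Dc^\times$ and $\phi\in\Dc$, or $f,\phi\in\Hc$. We make three assumptions. The first two are:
\begin{itemize}
\item[(W1)] $(\Ac_{\phi_1}f_1\mid\Ac_{\phi_2}f_2)_{L^2(\Xi)}=(f_1\mid f_2)(\phi_2\mid\phi_1)$ for all $f_j,\phi_j\in\Hc$.
\item[(W2)] For $\phi\in\Dc$, the operator $\Ac_\phi\colon\Hc\to L^2(\Xi)$ maps $\Dc$ into $\Sc(\Xi)$, and its adjoint maps $\Sc(\Xi)$ into $\Dc$.
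\end{itemize}
By the closed graph theorem, $\Ac_\phi^*\colon\Sc(\Xi)\to\Dc$ is continuous, and $\Ac_\phi\psi\in\Sc(\Xi)$ is separately continuous in $\phi,\psi\in\Dc$. For $a\in\Sc'(\Xi^*)$ we can therefore define $\Op(a)=\int\check a(X)U(X)\,\de X\colon\Dc\to\Dc^\times$ by
$$(\Op(a)\phi\mid\psi)=(\check a\mid\Ac_\phi\psi).$$
The third assumption says that the \emph{cross-Wigner distribution} is well defined:
\begin{itemize}
\item[(W3)] For $f_1,f_2\in\Dc^\times$, the operator $f_1\otimes\bar f_2\colon\phi\mapsto\overline{(f_2\mid\phi)}f_1$ equals $\Op(a)$ for exactly one $a\in\Sc'(\Xi^*)$. This symbol is denoted by $\Wig(f_1,f_2)$.
\end{itemize}
For $f_1,f_2\in\Hc$, (W1) shows that $\Wig(f_1,f_2)$ is the Fourier transform of $\Ac_{f_2}f_1$.
\qed
\end{setting}

\begin{definition}\label{spaces}
Let $\phi,\phi_1,\phi_2\in\Dc\setminus\{0\}$. The \emph{modulation spaces} $M^{r,s}_\phi\subseteq\Dc^\times$ and $M^{r,s}_{\Wig(\phi_1,\phi_2)}\subseteq\Sc'(\Xi^*)$ are defined by the finiteness of
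\begin{align*}
\Vert f\Vert_{M^{r,s}_\phi}&=\bigl\Vert(X_1,X_2)\mapsto(\Ac_\phi f)(X_1,X_2)\bigr\Vert_{r,s},\\
\Vert a\Vert_{M^{r,s}_{\Wig(\phi_1,\phi_2)}}
&=\bigl\Vert(X,Y)\mapsto(\Op(a)\phi_2^X\mid\phi_1^{X+Y})\bigr\Vert_{r,s},
\end{align*}
with the mixed norms taken on $\Xi_1\times\Xi_2$ and on $\Xi\times\Xi$, respectively.
\qed
\end{definition}

\begin{theorem}\label{main}
Let $0<r\le s\le\infty$, assume \eqref{exponents}, and let $\phi_1,\phi_2\in\Dc\setminus\{0\}$. Then
$$\Wig\colon M^{r_1,s_1}_{\phi_1}\times M^{r_2,s_2}_{\phi_2}\to M^{r,s}_{\Wig(\phi_1,\phi_2)}$$
is a continuous sesquilinear map, and \eqref{main_eq} holds.
\end{theorem}

\begin{proof}
For $a=\Wig(f_1,f_2)$ we have $\Op(a)=f_1\otimes\bar f_2$, so
$$(\Op(a)\phi_2^X\mid\phi_1^{X+Y})=(\Ac_{\phi_1}f_1)(X+Y)\,\overline{(\Ac_{\phi_2}f_2)(X)}.$$
Apply Lemma~\ref{key}.
\end{proof}

To see that this contains \cite[Th.~3.16]{BB11a}, we compare the hypotheses and the norms. That theorem concerns a unitary representation $\pi$ on $\Hc$ of a locally convex Lie group $M$ with smooth exponential map, together with a linear map $\theta$ from $\Xi$ to the Lie algebra $\mg$. One takes
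\begin{equation}\label{localized}
U(X)=\pi(\exp_M\theta(X)),\qquad\Dc=\Hc_\infty\ \text{(the smooth vectors)}.
\end{equation}
Its hypotheses of orthogonality, density and regularity include the following:
\begin{itemize}
\item[(a)] $\Dc$ is a Fr\'echet space, dense in $\Hc$, on which $M$ acts continuously.
\item[(b)] (W1) holds, the functions $\Ac_\phi f$ with $f,\phi\in\Hc$ are total in $L^2(\Xi)$, and they belong to $\Sc(\Xi)$ when $f,\phi\in\Dc$.
\item[(c)] The completed projective tensor product $\Ec=\Dc\widehat\otimes\overline{\Dc}$ embeds naturally in $\Sg_2(\Hc)$ as the space of smooth vectors of $\pi\otimes\bar\pi$, and it contains $\int b(X)U(X)\,\de X$ for each $b\in\Sc(\Xi)$.
\end{itemize}

\begin{proposition}\label{compare}
Conditions {\rm(a)--(c)} imply the assumptions of Setting~\ref{setting}.
\end{proposition}

\begin{proof}
Only (W2) and (W3) need proof. By (b), $f\otimes\bar\phi\mapsto\Ac_\phi f$ extends to a unitary operator $\Vc\colon\Sg_2(\Hc)\to L^2(\Xi)$. For $b\in\Sc(\Xi)$, the identity $((\Vc^{-1}b)\phi\mid f)=(b\mid\Ac_\phi f)$ gives
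$$\Vc^{-1}b=\int_\Xi b(X)U(X)\,\de X,\qquad\Ac_\phi^*b=(\Vc^{-1}b)\phi.$$
The map $\Ac\colon\Dc\times\Dc\to\Sc(\Xi)$ is separately continuous by the closed graph theorem, hence jointly continuous. So $\Vc$ maps $\Ec$ continuously into $\Sc(\Xi)$. This map is onto by (c), and is thus an isomorphism of Fr\'echet spaces. Elements of $\Ec$ map $\Dc$ into $\Dc$, which proves (W2). By the universal property of $\widehat\otimes$, each jointly continuous sesquilinear form on $\Dc$ equals $(\check a\mid\Vc(\psi\otimes\bar\phi))$ for a unique $a\in\Sc'(\Xi^*)$, which proves (W3).
\end{proof}

\begin{remark}\label{same}
In \cite{BB11a} the norm of a symbol $a$ is the mixed norm of
\begin{equation}\label{theirs}
(X,Y)\mapsto\bigl(a\mid\pi^\#(\exp_{M\ltimes M}(\theta(X),\theta(Y)))\Wig(\phi_1,\phi_2)\bigr).
\end{equation}
Here the group law of $M\ltimes M$ makes $(m_1,m_2)\mapsto(m_1m_2,m_1)$ an isomorphism onto $M\times M$, and $\pi^\#$ is $\pi\otimes\bar\pi$ transported by this isomorphism and by $\Op$. (Under (a)--(c), its smooth vectors form $\Sc(\Xi^*)$ by the preceding proof.) Thus
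$$\pi^\#(m_1,m_2)\Wig(\phi_1,\phi_2)=\Wig(\pi(m_1m_2)\phi_1,\pi(m_1)\phi_2).$$
The differential of the isomorphism is $(x,y)\mapsto(x+y,x)$, so \eqref{theirs} equals
$$(a\mid\Wig(\phi_1^{X+Y},\phi_2^X))=(\Op(a)\phi_2^X\mid\phi_1^{X+Y}),$$
as observed for $\phi_1=\phi_2$ in \cite[Th.~2.8]{BB12}. Hence Definition~\ref{spaces} gives the spaces $M^{r,s}_\phi(\pi,\theta)$ and $M^{r,s}_{\Wig(\phi_1,\phi_2)}(\pi^\#,\theta\times\theta)$ of \cite{BB11a}, with the same norms. This completes the proof of \cite[Th.~3.16]{BB11a}.
\qed
\end{remark}

\subsection*{Bounded operators and trace-class operators}

We return to Setting~\ref{setting}. Rescaling a window multiplies the norms by constants, so we may work with unit vectors.

\begin{lemma}\label{parseval}
Let $\phi,\psi\in\Dc$ with $\Vert\phi\Vert=1$, and let $g\in\Dc^\times$. Then
$$(g\mid\psi)=\int_\Xi\Ac_\phi g\cdot\overline{\Ac_\phi\psi}$$
whenever the integral converges absolutely. In particular, $M^{2,2}_\phi=\Hc$ isometrically.
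\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\Xi)$ equal to $1$ near $0$, and put $b_n=\chi(\cdot/n)\Ac_\phi\psi$. Then $\Ac_\phi^*b_n=\int b_n(X)\phi^X\de X$ is a Riemann integral in $\Dc$, so $(g\mid\Ac_\phi^*b_n)=\int\Ac_\phi g\cdot\overline{b_n}$. Since $b_n\to\Ac_\phi\psi$ in $\Sc(\Xi)$, we have $\Ac_\phi^*b_n\to\Ac_\phi^*\Ac_\phi\psi=\psi$ in $\Dc$. Dominated convergence gives the formula. If $\Ac_\phi g\in L^2(\Xi)$, it shows that $g=\Ac_\phi^*(\Ac_\phi g)\in\Hc$, and (W1) gives the last assertion.
\end{proof}

\begin{corollary}\label{bounded}
Let $\phi_1,\phi_2\in\Dc$ be unit vectors, and let $r,s,r_1,s_1,r_2,s_2\in[1,\infty]$ satisfy
\begin{equation}\label{exponents2}
r\le s,\qquad r_2,s_2\in[r,s],\qquad
\frac1{r_1}-\frac1{r_2}=\frac1{s_1}-\frac1{s_2}=1-\frac1r-\frac1s.
\end{equation}
Let $a\in M^{s,r}_{\Wig(\phi_2,\phi_1)}$, and denote its norm by $\Vert a\Vert$.
\begin{enumerate}
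\item $\Op(a)$ extends, linearly in $a$, to an operator $M^{r_1,s_1}_{\phi_1}\to M^{r_2,s_2}_{\phi_2}$ of norm at most $\Vert a\Vert$.
\item If $\frac1r+\frac1s=1$, then $\Op(a)$ is bounded on $\Hc$, with norm at most $\Vert a\Vert$.
\item If $r=s=1$, then $\Op(a)\in\Sg_1(\Hc)$, with trace norm at most $\Vert a\Vert$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Put $K(X,Z)=(\Op(a)\phi_1^X\mid\phi_2^Z)$, and let $F=\Ac_{\phi_1}f$ with $f\in M^{r_1,s_1}_{\phi_1}$. By \eqref{exponents2}, the exponents $r_1,s_1,r_2',s_2'$ lie in $[s',r']$, and
$\frac1{r_1}+\frac1{r_2'}=\frac1{s_1}+\frac1{s_2'}=\frac1{s'}+\frac1{r'}$.
Substitute $Z=X+Y$, apply H\"older's inequality in $X$ and in $Y$, and use Lemma~\ref{key}. For every $E\in L^{r_2',s_2'}$ this gives
\begin{equation}\label{bilinear}
\iint|K(X,Z)F(X)E(Z)|\,\de X\,\de Z\le\Vert a\Vert\,\Vert F\Vert_{r_1,s_1}\Vert E\Vert_{r_2',s_2'}.
\end{equation}
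As $\Ac_{\phi_2}\colon\Dc\to\Sc(\Xi)$ is continuous, the first equality in
\begin{equation}\label{extension}
\begin{aligned}
(Tf\mid\psi)&=\iint K(X,Z)F(X)\overline{(\Ac_{\phi_2}\psi)(Z)}\,\de Z\,\de X\\
&=\int F(X)\,(\Op(a)\phi_1^X\mid\psi)\,\de X
\end{aligned}
\end{equation}
defines an element $Tf\in\Dc^\times$. The second equality follows from Fubini's theorem and Lemma~\ref{parseval}, because $K(X,\cdot)=\Ac_{\phi_2}(\Op(a)\phi_1^X)$. Both integrals converge absolutely.

If $f\in\Dc$, then Lemma~\ref{parseval} for the functional $\eta\mapsto\overline{(\Op(a)\eta\mid\psi)}$ shows that the last integral is $(\Op(a)f\mid\psi)$. So $T$ extends $\Op(a)$. For general $f$, the choice $\psi=\phi_2^Z$ gives $(\Ac_{\phi_2}Tf)(Z)=\int K(X,Z)F(X)\,\de X$. The norm bound now follows from \eqref{bilinear} and the converse H\"older inequality \cite[\S2]{BP61}, which states that $\Vert H\Vert_{p,q}=\sup\{\int|HE|:\Vert E\Vert_{p',q'}\le1\}$ for measurable $H$ and $p,q\in[1,\infty]$.

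(2) Take $r_1=s_1=r_2=s_2=2$.

(3) Now $\Vert K\Vert_{L^1}=\Vert a\Vert$, so the Bochner integral $\iint K(X,Z)\,\phi_2^Z\otimes\overline{\phi_1^X}\,\de X\,\de Z$ converges in $\Sg_1(\Hc)$ and has trace norm at most $\Vert a\Vert$. It agrees with $\Op(a)$ on $\Dc$ by \eqref{extension}, used with $r_1=s_1=\infty$ and $r_2=s_2=1$.
\end{proof}

The rank-one expansion in the last step is the one used in \cite[Prop.~3.21]{BB11a}.

\section{The magnetic Weyl calculus on nilpotent Lie groups}\label{S4}

\begin{setting}\label{mag_setting}
Let $G=(\g,\ast)$ be a connected, simply connected nilpotent Lie group of dimension $n$, written in exponential coordinates. Put $(\lambda_Xf)(Y)=f((-X)\ast Y)$, and let $X^{\rm R}$ be the right-invariant vector field with value $X$ at $0$. Let $A$ be a real $1$-form on $G$ with $\langle A,X^{\rm R}\rangle\in\Cpol(\g)$ for all $X\in\g$. Define
$$\Psi(X,Y)=\int_0^1(-tX)\ast Y\,\de t,\qquad
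\Gamma(X,Y)=\int_0^1\langle A,X^{\rm R}\rangle((-tX)\ast Y)\,\de t.$$
Then $\Psi$ is polynomial and $\Gamma\in\Cpol(\g\times\g)$. Give $\Xi=\g\times\g^*$ the measure $(2\pi)^{-n}\de X\,\de\xi$ and an arbitrary decomposition $\Xi_1\times\Xi_2$. The \emph{magnetic Weyl system} on $\Hc=L^2(\g)$ is
\begin{equation}\label{mag}
(U(X,\xi)f)(Y)=\ee^{\ie\langle\xi,\Psi(X,Y)\rangle+\ie\Gamma(X,Y)}f((-X)\ast Y),
\end{equation}
and the associated map $\Op$ is the \emph{magnetic Weyl calculus}.

Fix a basis $e_1,\dots,e_n$ of $\g$ with $[\g,e_j]\subseteq{\rm span}\{e_k:k>j\}$. The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{triangular}
(X\ast Y)_j=X_j+Y_j+P_j(X_1,\dots,X_{j-1},Y_1,\dots,Y_{j-1})
\end{equation}
for certain polynomials $P_j$.
\qed
\end{setting}

\begin{theorem}\label{mag_main}
The system \eqref{mag} satisfies the assumptions of Setting~\ref{setting} with $\Dc=\Sc(\g)$. Consequently, Theorem~\ref{main} and Corollary~\ref{bounded} hold for the magnetic Weyl calculus with Schwartz windows.
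\end{theorem}

\begin{proof}
Let $\phi\in\Sc(\g)$. Since $Y$ is a polynomial in $X$ and $(-X)\ast Y$, all derivatives of $(X,\xi,Y)\mapsto(U(X,\xi)\phi)(Y)$ decay rapidly in $Y$, locally uniformly in $(X,\xi)$. Hence $U(\cdot)\phi\colon\Xi\to\Sc(\g)$ is continuous.

As in \cite{BB09}, consider the changes of variables
$$\Sigma_1(X,Y)=(X,\Psi(X,Y)),\qquad\Sigma_2(X,Y)=(Y,(-X)\ast Y).$$
By \eqref{triangular}, both can be inverted one coordinate at a time. Their inverses are polynomial and their Jacobians have modulus~$1$. Let $\Vc\kappa$ be the Fourier transform in the second variable of
$$\bigl(\ee^{-\ie\Gamma}\cdot(\kappa\circ\Sigma_2)\bigr)\circ\Sigma_1^{-1}.$$
Each operation involved is unitary on $L^2$ and an isomorphism of Schwartz spaces. So the same is true of $\Vc\colon L^2(\g\times\g)\to L^2(\Xi)$, and $\Vc$ extends by duality to a bijection between the spaces of tempered distributions.

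Write $(f\otimes\bar\phi)(Y,Z)=f(Y)\overline{\phi(Z)}$. Formula \eqref{mag} says that
$$\Ac_\phi f=\Vc(f\otimes\bar\phi),\qquad\text{whence}\qquad
(\Ac_\phi^*b)(Y)=\int_\g(\Vc^{-1}b)(Y,Z)\phi(Z)\,\de Z.$$
This proves (W1) and (W2). It also gives $(\Op(a)\phi\mid\psi)=(\Vc^{-1}\check a\mid\psi\otimes\bar\phi)$. The products $\psi\otimes\bar\phi$ are total in $\Sc(\g\times\g)$, so $\Op(a)=f_1\otimes\bar f_2$ if and only if $\check a=\Vc(f_1\otimes\bar f_2)$. This proves (W3).
\end{proof}

\subsection*{Comparison with the semi-direct product formulation}

In \cite{BB11a} one chooses a sequentially complete locally convex space $\Fc$ of real functions on which $G$ acts smoothly by $\lambda$. It contains $\g^*$ and the functions $\langle A,X^{\rm R}\rangle$, and it embeds continuously in $\Cpol(\g)$. One then puts
$$M=\Fc\rtimes_\lambda G,\qquad\pi(\varphi,X)=\ee^{\ie\varphi}\lambda_X,\qquad
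\theta(X,\xi)=(\xi+\langle A,X^{\rm R}\rangle,X).$$
The one-parameter subgroup generated by $(\varphi,X)$ is $\tau\mapsto(\int_0^\tau\lambda_{tX}\varphi\,\de t,\tau X)$, so \eqref{localized} gives exactly the system \eqref{mag}. In view of Remark~\ref{same}, the two formulations agree once we know that $\Hc_\infty=\Sc(\g)$. This is derived in \cite[Th.~4.4]{BB11a} from the representation theory of nilpotent groups. Here is a direct proof.

\begin{proposition}
We have $\Hc_\infty=\Sc(\g)$ as locally convex spaces.
\end{proposition}

\begin{proof}
Let $f\in\Sc(\g)$, $k\ge1$, and let $B\subset\g$ be a ball. The supremum $w$ of the functions $|\partial_X^\beta\lambda_Xf|$ over $X\in B$ and $|\beta|\le k+2$ is rapidly decreasing. Choose $h\in\Sc(\g)$ with $h\ge w^{1/(k+3)}$, for instance by mollifying the supremum of $w^{1/(k+3)}$ over unit balls. The seminorm $p(\varphi)=\sup h|\varphi|$ is continuous on $\Fc$. On $\Fc\times B$, the derivative of order $j\le k+2$ of $(\varphi,X)\mapsto\ee^{\ie\varphi(Y)}(\lambda_Xf)(Y)$ in directions $(\varphi_l,V_l)$ is bounded by
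$$Ch(Y)\prod_{l=1}^j\bigl(p(\varphi_l)+|V_l|\bigr).$$
Since $h\in L^2$, Taylor's formula shows that $\pi(\cdot)f\colon M\to L^2(\g)$ is of class $C^k$. Thus $\Sc(\g)\subseteq\Hc_\infty$.

On $\Hc_\infty$ we have $\de\pi(\varphi,X)=\ie\varphi-X^{\rm R}$ in the sense of distributions. The complex unital algebra generated by these operators preserves $\Hc_\infty$, whose topology is given by the seminorms $\Vert Qf\Vert$ with $Q$ in this algebra. The algebra contains the coordinate functions and, by \eqref{triangular}, the operators $e_j^{\rm R}=\partial_j+\sum_{l>j}q_{jl}\partial_l$ with $q_{jl}$ polynomial. By descending induction it contains each $\partial_j$, hence each $Y^\alpha\partial^\beta$. Sobolev's lemma now gives a continuous inclusion $\Hc_\infty\subseteq\Sc(\g)$. Its inverse is continuous because every $Q$ is a differential operator with coefficients in $\Cpol(\g)$.
\end{proof}

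\begin{remark}\label{final}
Our statements depart from those printed in \cite{BB11a} at three points. None of them concerns the main theorem.
\begin{enumerate}
\item \emph{The exponents.} In \cite[Cors.~3.17 and~4.8]{BB11a} the symbol space under \eqref{exponents2} is printed as $M^{r,s}$. The space $M^{s,r}$ is evidently meant, since \cite[Cor.~3.18]{BB11a} obtains $M^{\infty,1}$ from $r=1$, $s=\infty$. Likewise, \cite[Cor.~4.9]{BB11a} should be read as Corollary~\ref{bounded}(2). Indeed, let $G=\RR$, $A=0$, and let $\phi$ be a unit Gaussian. Then $\delta_0\in M^{\infty,\infty}_\phi$ and $\phi\in M^{1,1}_\phi$, so $a=\Wig(\delta_0,\phi)\in M^{1,\infty}_{\Wig(\phi,\phi)}$ by Theorem~\ref{main}. But $\Op(a)\phi=\delta_0\notin L^2(\RR)$.

\item \emph{The windows.} In \cite[Cors.~3.17 and~4.8]{BB11a} the window is printed as $\Wig(\phi_1,\phi_2)$ in place of $\Wig(\phi_2,\phi_1)$. The order matters in a magnetic field. Let $G=\RR^2$ and $A=b(Y_2)\,\de Y_1$, where $b\in\Cpol(\RR)$ vanishes on $(-\infty,1]$ and $b''>0$ on $(1,\infty)$. Take a unit vector $\phi_1\in C_c^\infty((-1,1)^2)$, and let $\phi_2$ and $f_N$ be its translates by $(0,3)$ and $(N,0)$, with $N\ge3$. Here $\Gamma(X,Y)=X_1\int_0^1b(Y_2-tX_2)\,\de t$.

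In the integral defining $\Ac_{\phi_1}f_N$, the phase $\Gamma$ vanishes on the support of the integrand. So $\Vert\Ac_{\phi_1}f_N\Vert_1$ does not depend on $N$. The integral defining $\Ac_{\phi_2}f_N$ involves only the region $X_1>N-2$, $|Y_2|<1$, $2<Y_2-X_2<4$, where $\partial_{Y_2}^2\Gamma\ge cN$ for a fixed $c>0$. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St93} states that $|\int\ee^{\ie h}g|\le C\mu^{-1/2}\Vert g'\Vert_1$ if $h$ is real and smooth, $|h''|\ge\mu$ on an open interval $I$, and $g\in C_c^\infty(I)$. It gives $\Vert\Ac_{\phi_2}f_N\Vert_\infty=O(N^{-1/2})$. Since $\Vert\Ac_{\phi_2}f_N\Vert_2=1$, we get $\Vert\Ac_{\phi_2}f_N\Vert_1\to\infty$. Thus $a_N=\Wig(f_N,\phi_2)$ is bounded in $M^{1,1}_{\Wig(\phi_1,\phi_2)}$, while $\Op(a_N)\phi_2=f_N$ is unbounded in $M^{1,1}_{\phi_2}$.

\item \emph{Nuclear smoothness.} It is also asserted in \cite[Th.~4.4]{BB11a} that the actions of $M$ and $\mg$ on $\Sc(\g)$ are jointly continuous. We neither prove nor use this. For $\mg$ it fails when $G=\RR$ and $\Fc$ contains all polynomials. It would give $\Vert\varphi f\Vert\le p(\varphi)q(f)$ for some continuous seminorms $p$ and $q$. The translates $f_N$ of a bump function satisfy $q(f_N)=O(N^m)$ for some integer $m$, and $\varphi(Y)=Y^{m+1}$ then yields a contradiction. Theorem~\ref{mag_main} does not involve $\Fc$, so it covers this case too.\qed
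\end{enumerate}
\end{remark}

\end{document}
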